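# A short proof of the minimum degree theorem for $k$-ordered Hamiltonian graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sárközy and Selkow proved that, for $n$ large and $k$ at most a small constant times $n$, every $n$-vertex graph of minimum degree at least $\lceil n/2\rceil+\lfloor k/2\rfloor-1$ has a Hamiltonian cycle through any $k$ given vertices in any given order. We give a short self-contained proof that uses only greedy choices and one longest-cycle argument. The idea is to prescribe more vertices than required, so that in a graph resembling two cliques the cycle zigzags between them.

## 1. Introduction

Throughout, $G$ is a simple graph with $n$ vertices and minimum degree $\delta$. Sequences consist of distinct vertices and are read cyclically, so the last and first terms count as consecutive. For a sequence $T$, a *$T$-cycle* is a cycle that visits the terms of $T$ in order. The graph $G$ is *$k$-ordered Hamiltonian* if it has a Hamiltonian $S$-cycle for every sequence $S$ of $k$ vertices.

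**Theorem 1** (Sárközy and Selkow [8]). *There are $\kappa,n_0>0$ such that, if $n\ge n_0$, $2\le k\le\kappa n$ and*
$$\delta\ge\lceil n/2\rceil+\lfloor k/2\rfloor-1,\tag{1}$$
*then $G$ is $k$-ordered Hamiltonian.*

### Previous work

Ng and Schultz [7] showed that $\delta\ge n/2+k-3$ suffices for $k\ge3$. Sárközy and Selkow [8] proved Theorem 1 and showed that (1) is sharp. Their proof uses the Regularity Lemma, a case of the Blow-up Lemma, König's theorem and two Pósa-type theorems, and it treats two extremal cases separately.

Kierstead, Sárközy and Selkow [4] gave an elementary proof for all $n\ge 11k-3$. This is the simplest earlier proof that I know of. It constructs an $S$-cycle and then shows, by local transformations, that a longest $S$-cycle is Hamiltonian. (My description of it follows [6, §1].) Kostochka and Yu [5] extended the result to subdivisions of other graphs and to the range $n\ge 5k+6$. Degree-sum versions appear in [1, 2], and a version for digraphs in [6].

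### What is new

We give a new proof of Theorem 1. It yields the following statement, whose hypothesis is weaker than (1).

**Theorem 2.** *Let $k\ge3$ and $n\ge144k$. Suppose that $\delta\ge n/2$ and that every two nonadjacent vertices have at least $2\lfloor k/2\rfloor$ common neighbours. Then $G$ is $k$-ordered Hamiltonian.*

Theorem 2 implies Theorem 1 with $\kappa=1/144$ and $n_0=432$. Indeed, (1) gives $\delta\ge n/2$, and two nonadjacent vertices have at least $2\delta-(n-2)\ge2\lfloor k/2\rfloor$ common neighbours. The case $k=2$ follows from the case $k=3$, in which (1) is the same.

Two devices make the proof short.

1. **Prescribe a longer sequence.** The awkward case for a longest $S$-cycle is a leftover component with at most one attachment between any two consecutive terms of $S$. We enlarge $S$ to a sequence $T$ for which this cannot happen. One standard insertion argument then gives Hamiltonicity, using only $\delta\ge n/2$.

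2. **Cross whether or not it is needed.** When $G$ resembles two cliques, we make the cycle change sides once for each term of $S$, with one exception if $k$ is odd. There are then no transitions to count and no cases according to how $S$ is distributed between the sides. The crossings are chosen greedily, without a matching theorem.

The exact value in (1) is used only to choose these crossings, and nearly bipartite graphs need no separate treatment.

To my knowledge, these two devices have not been used for this theorem before. The other ingredients are familiar. Taking a longest ordered cycle is the strategy of [4]. Lemma 3 is an insertion argument of the kind behind the extension results in [1, 2, 3], and I claim no novelty for it. Lemma 5 is a simple form of the dichotomy between short connections and two near-cliques, which also appears in [8].

Section 2 is the entire proof, and it quotes no outside result. Section 3 is an optional supplement. It shows that, with more careful counting, the same two devices give the range $n\ge11k-3$ of [4]. I do not recover the range of [5].

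## 2. The proof

In this section $\delta\ge n/2$. The *segments* of a $T$-cycle are the paths into which the terms of $T$ divide it, with their ends included. For a subgraph $H$, let $|H|$ be its number of vertices, and let $N(H)$ be the set of vertices outside $H$ that have a neighbour in $H$.

**Lemma 3.** *Let $T$ have at least three terms, let $C$ be a longest $T$-cycle, and let $H$ be a component of $G-V(C)$. Then each segment of $C$ contains at most one vertex of $N(H)$. In particular, $|N(H)|\le|T|$.*

*Proof.* Suppose that a segment contains distinct $x,y\in N(H)$. Choose them so that the set $I$ of vertices strictly between them on this segment is disjoint from $N(H)$. Start with the other $x$–$y$ arc of $C$, which contains all of $T$. As long as some vertex of $I$ off the current path is adjacent to two consecutive vertices of the path, insert it between them. Let $P$ be the final path. Closing $P$ through $H$ gives a $T$-cycle. This cycle is no longer than $C$, so some $w\in I$ is not on $P$.

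Fix $h\in H$. By construction, $w$ has no two consecutive neighbours on $P$. Neither does $h$: since $h$ has no neighbour in $I$, two such neighbours would be consecutive on $C$, and inserting $h$ would lengthen $C$. So $h$ and $w$ each have at most $(|P|+1)/2$ neighbours on $P$. Off $P$, all neighbours of $h$ lie in $H$, and no neighbour of $w$ does. Hence
$$\deg h+\deg w\le(|P|+1)+(|H|-1)+(n-|P|-|H|-1)=n-1,$$
contradicting $\delta\ge n/2$. ∎

Call two distinct vertices *close* if, for every set $X$ of fewer than $n/12$ vertices, they are joined by a path with at most three edges and no inner vertex in $X$. Adjacent vertices are close.

**Lemma 4.** *Let $T$ be a sequence with $3\le|T|\le n/36$ such that*

*(i) any two consecutive terms are close, and*

*(ii) every vertex outside $T$ is close to some two consecutive terms.*

*Then $G$ has a Hamiltonian $T$-cycle.*

*Proof.* Join consecutive terms, one pair at a time, by paths with at most three edges whose inner vertices avoid $T$ and all earlier paths. This is possible by (i), since there are always fewer than $3|T|\le n/12$ vertices to avoid. So a $T$-cycle exists.

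Let $C$ be a longest $T$-cycle, and suppose that $G-V(C)$ has a component $H$. By (ii), a vertex $h\in H$ is close to two consecutive terms $x,y$. By Lemma 3, $|N(H)|<n/12$, so some $h$–$x$ path has no inner vertex in $N(H)$. The first vertex of this path outside $H$ lies in $N(H)$, so it must be $x$. Likewise $y\in N(H)$. But $x$ and $y$ lie on one segment, contradicting Lemma 3. ∎

**Lemma 5.** *If some two vertices are not close, then the vertices of $G$ can be coloured red and blue so that*

*(a) any two vertices of the same colour are close, and*

*(b) there are a set $A$ of red vertices and a set $B$ of blue vertices, each of size greater than $5n/12$, with no edge between them.*

*Proof.* Let the set $X$ witness that $u$ and $v$ are not close. Then $A=N(u)\setminus X$ and $B=N(v)\setminus X$ are disjoint, there is no edge between them, and each has size greater than $5n/12$. Fewer than $n/6$ vertices lie outside $A\cup B$, so every vertex has more than $n/3$ neighbours in $A\cup B$.

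Colour a vertex red if it has more than $n/6$ neighbours in $A$. Otherwise it has more than $n/6$ neighbours in $B$, and we colour it blue. All of $A$ is red and all of $B$ is blue, which gives (b).

For (a), let $x,y$ be nonadjacent red vertices and let $|Y|<n/12$. Choose a neighbour $a$ of $x$ in $A\setminus Y$. At most $n/2$ vertices lie outside $N(a)$, and these include all of $B$, so $|A\setminus N(a)|<n/12$. As $y$ has more than $n/6$ neighbours in $A$, one of them, say $a'$, lies in $N(a)\setminus Y$. Then $xaa'y$ is the required path. The argument for blue vertices is the same. ∎

**Proof of Theorem 2.** Let $S=(v_1,\dots,v_k)$, and call its terms *terminals*. If every two vertices are close, apply Lemma 4 with $T=S$. Otherwise take the colouring and the sets $A,B$ from Lemma 5, and put $\ell=2\lfloor k/2\rfloor$.

Choose distinct nonterminals $a_1,\dots,a_\ell\in A$ and $b_1,\dots,b_\ell\in B$. Each pair $a_i,b_i$ has at least $\ell$ common neighbours, so we can greedily choose distinct vertices $z_1,\dots,z_\ell$ with $z_i$ adjacent to $a_i$ and $b_i$. No $z_i$ lies in $A\cup B$, because it has neighbours in both sets. So the $\ell$ paths $a_iz_ib_i$ are disjoint.

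If $k$ is odd, then $\ell=k-1$ and some terminal is not among the $z_i$. By rotating $S$, and using the symmetry between the colours, we may assume that this terminal is $v_k$ and that it is red. For either parity of $k$, renumber the paths so that $z_i=v_i$ whenever $z_i$ is a terminal. For $1\le i\le\ell$ define the block
$$Q_i=\begin{cases}a_i,\,z_i,\,b_i&\text{if }v_i=z_i,\\ v_i,\,a_i,\,z_i,\,b_i&\text{if }v_i\ne z_i\text{ and }v_i\text{ is red},\\ a_i,\,z_i,\,b_i,\,v_i&\text{if }v_i\ne z_i\text{ and }v_i\text{ is blue}.\end{cases}$$
The blocks are disjoint. Each $Q_i$ contains $v_i$, starts with a red vertex and ends with a blue one. Successive vertices in a block are adjacent or have the same colour.

Now concatenate the blocks, reversing every second one:
$$T=\bigl(Q_1,\ \overleftarrow{Q_2},\ Q_3,\ \overleftarrow{Q_4},\ \dots,\ Q_{\ell-1},\ \overleftarrow{Q_\ell}\bigr).$$
If $k$ is odd, append the red vertex $v_k$. Then $T$ contains $S$ in order, and $|T|\le4k\le n/36$.

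Any two consecutive terms of $T$ are adjacent or have the same colour, so (i) holds. There are two consecutive blue terms where the first two blocks meet, and the last and first terms are both red, so (ii) holds. By Lemma 4 there is a Hamiltonian $T$-cycle, and it is an $S$-cycle. ∎

This completes the proof of Theorem 1.

## 3. Supplement: the range $n\ge 11k-3$

The constant $144$ was chosen to keep the counting trivial. Here we recover the range of [4], using only Lemma 3 from the previous section. We take $k\ge 3$, since the case $k=2$ is Dirac's theorem.

**Theorem 6** (Kierstead, Sárközy and Selkow [4]). *If $k\ge3$, $n\ge11k-3$ and (1) holds, then $G$ is $k$-ordered Hamiltonian.*

*Proof.* Put $\ell=2\lfloor k/2\rfloor$. Then $2\delta\ge n+\ell-2\ge n+k-3$, so $\delta\ge6k-3$. Suppose that there is no Hamiltonian $S$-cycle for $S=(v_1,\dots,v_k)$.

**Step 1: a small separator.** We find a partition $V(G)=A\cup R\cup B$ such that $A$ and $B$ are nonempty, there is no edge between them, $S\subseteq R$, and $|R|\le3k-3$.

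If an $S$-cycle exists, take a longest one and a component $H$ outside it. Put $A=V(H)$ and $R=S\cup N(H)$, and let $B$ be the rest. By Lemma 3, $|R|\le2k\le 3k-3$ and some terminal is not in $N(H)$. That terminal has a neighbour outside $R$, so $B\neq\emptyset$.

If no $S$-cycle exists, greedily join pairs of consecutive terminals by paths with at most three edges whose inner vertices are unused nonterminals. At each step take a shortest path available for any pair not yet joined. The process stops with some pair $u,v$ not joined. Let $X$ consist of $S$ and the inner vertices used, so $|X|<3k\le\delta$. Then $A=N(u)\setminus X$ and $B=N(v)\setminus X$ are nonempty and disjoint, with no edge between them.

By the choice of shortest paths, no inner vertex of a three-edge path is adjacent to both $u$ and $v$. So the interior of each of the at most $k-1$ paths receives at most two edges from $\{u,v\}$. Also, $u$ and $v$ each have at most $k-2$ neighbours in $S$. Hence
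$$|A|+|B|\ge2\delta-2(k-1)-2(k-2)\ge n-3k+3,$$
and we let $R$ be the rest.

In both cases the minimum degree now gives:
$$|A|,|B|>3k,\quad\text{and every vertex of }R\text{ has more than }3k\text{ neighbours in }A\cup B.\tag{2}$$

**Step 2: the crossings.** We build $\ell$ disjoint paths, each with one end in $A$, the other end in $B$, exactly one terminal, and a designated *centre*.

First take as many disjoint paths $avb$ with $a\in A$, $v\in S$, $b\in B$ as possible, up to $\ell$. The centre of such a path is $v$. Let $A'$ and $B'$ be the unused parts of $A$ and $B$ at this point; they are nonempty by (2). If we have fewer than $\ell$ paths, then no terminal outside them has neighbours in both $A'$ and $B'$.

While there are fewer than $\ell$ paths, add one as follows. At most $3(k-1)$ vertices of $A\cup B$ have been used. By (2), an unused terminal $v$ has two unused neighbours $p,x\in A\cup B$, and they must lie on the same side. Take an unused vertex $q$ on the other side. Among the at least $\ell$ common neighbours of $x$ and $q$, choose one, $z$, that is not yet a centre. It lies in $R$. It is not a terminal, since it is not a centre and has neighbours in both $A'$ and $B'$. So $z$ is unused, and we add the path $pvxzq$ with centre $z$.

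If $k$ is odd, the remaining terminal $v$ has at least three unused neighbours in $A\cup B$. Two of them, $p$ and $q$, lie on the same side, and we add the path $pvq$.

Let $Q_i$ be the path containing $v_i$. Exactly $\ell$ of these paths change sides, and $\ell$ is even and positive. So we can name the ends of each $Q_i$ as $p_i,q_i$ in such a way that every pair $q_i,p_{i+1}$ (indices modulo $k$) lies within one side. Each side contains at least one such pair.

**Step 3: closing the cycle.** Let $s$ be the number of five-vertex paths with two vertices in $A$. Their terminals have no neighbour in $B'$. Considering the degree of a vertex of $B'$ gives $\delta\le|B|-1+|R|-s$, so $|B|\ge3k+1+s$. Therefore two nonadjacent vertices of $A$ have at least
$$2\delta-(n-2-|B|)\ge\ell+|B|\ge4k+s\tag{3}$$
common neighbours, all outside $B$.

The paths $Q_i$ contain at most $3k+s$ vertices outside $B$, so at least $k$ of these common neighbours lie on no $Q_i$. The same argument applies with $A$ and $B$ exchanged. Hence we can join each $q_i$ to $p_{i+1}$ by an edge or through a new common neighbour. This gives a $T$-cycle for
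$$T=(p_1,v_1,q_1,\dots,p_k,v_k,q_k).$$

**Step 4: Hamiltonicity.** A longest $T$-cycle is an $S$-cycle, so by assumption there is a component $H$ outside it. By Lemma 3, $|N(H)|\le3k$. By (2), $H$ is therefore not contained in $R$; say it contains $h\in A$.

A term of $T$ in $A\setminus N(H)$ would be nonadjacent to $h$, and all its common neighbours with $h$ would lie in $N(H)$. This is impossible by (3). So every term of $T$ in $A$ belongs to $N(H)$. Two of these terms are consecutive, contradicting Lemma 3. ∎

## References

[1] G. Chen, R. J. Gould and F. Pfender, New conditions for $k$-ordered Hamiltonian graphs, *Ars Combin.* 70 (2004), 245–255.

[2] R. J. Faudree, R. J. Gould, A. V. Kostochka, L. Lesniak, I. Schiermeyer and A. Saito, Degree conditions for $k$-ordered hamiltonian graphs, *J. Graph Theory* 42 (2003), 199–210.

[3] R. J. Gould and T. Whalen, Subdivision extendibility, *Graphs Combin.* 23 (2007), 165–182.

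[4] H. A. Kierstead, G. N. Sárközy and S. M. Selkow, On $k$-ordered Hamiltonian graphs, *J. Graph Theory* 32 (1999), 17–25.

[5] A. Kostochka and G. Yu, An extremal problem for $H$-linked graphs, *J. Graph Theory* 50 (2005), 321–339.

[6] D. Kühn, D. Osthus and A. Young, $k$-ordered Hamilton cycles in digraphs, *J. Combin. Theory Ser. B* 98 (2008), 1165–1180; arXiv:0707.1577.

[7] L. Ng and M. Schultz, $k$-ordered Hamiltonian graphs, *J. Graph Theory* 24 (1997), 45–57.

[8] G. N. Sárközy and S. Selkow, On $k$-ordered Hamiltonian graphs, MSRI Preprint 1996-084; arXiv:math/9612212.
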